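\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HS}{\mathscr{L}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Doubly nonlinear stochastic PDEs of divergence type\\ with arbitrary maximal monotone graphs}
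\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $dX-\Div\gamma(\nabla X)\,dt+\beta(X)\,dt\ni B(t,X)\,dW$ is well posed, in a variational sense, for all maximal monotone graphs $\gamma$ and $\beta$ through the origin whose domains do not force $X=0$. No growth, coercivity, symmetry or potential structure is required. The proof rests on a well-posedness theorem for $dX+AX\,dt\ni B(t,X)\,dW$ that holds for every maximal monotone operator $A$ in a separable Hilbert space. If the graphs are everywhere defined and $\gamma$ is coercive, the solution is analytically strong. If moreover $\gamma=\partial k$, it is the only strong solution obeying the energy inequality. An example shows that strong solutions need not be unique when $k$ is not symmetric.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem
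\begin{gather}
dX-\Div\gamma(\nabla X)\,dt+\beta(X)\,dt\ni B(t,X)\,dW\quad\text{in }D\times(0,T),\label{eq}\\
X(0)=X_0\quad\text{in }D,\qquad X=0\quad\text{on }\partial D\times(0,T).\label{bc}
\end{gather}
Here $D\subset\R^d$ is a bounded domain of class $C^1$, $\gamma$ and $\beta$ are maximal monotone graphs on $\R^d$ and $\R$, $W$ is a cylindrical Wiener process, and $B$ is a Lipschitz map with Hilbert--Schmidt values.

Scarpa \cite{Sca} proved well-posedness when both graphs are everywhere defined, $\gamma=\partial k$ satisfies the Leray--Lions conditions with an exponent $p\ge2$, and $\beta=\partial j$ with $j$ even. The strongest later result we know is due to Marinelli and Scarpa \cite{MS3}, building on \cite{MS1,MS2}. They dispense with the Leray--Lions conditions and keep four hypotheses: the graphs are everywhere defined, $\gamma$ is a subdifferential $\partial k$, $k$ is superlinear, and
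\begin{equation}\label{sym}
\limsup_{|p|\to\infty}\frac{k(-p)}{k(p)}<\infty,\qquad \limsup_{|r|\to\infty}\frac{j(-r)}{j(r)}<\infty .
\end{equation}
We remove all four. One theorem then covers the total variation flow, gradient constraints, obstacle problems, fluxes without a potential, and their combinations. In this generality $\nabla X$ need not be a function, so solutions are defined by a variational inequality. For everywhere defined graphs with $\gamma$ coercive we recover strong solutions in the sense of \cite{MS3}, still without potential or symmetry. We also settle the role of \eqref{sym} in the uniqueness of strong solutions: the condition on $j$ is superfluous, while the condition on $k$ cannot be dropped.

The last remark of \cite[Section~2]{Sca} points out an obstruction to a general theory: maximal monotonicity of $A$ was not known to imply well-posedness of
\begin{equation}\label{abs}
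dX+AX\,dt\ni B(t,X)\,dW,\qquad X(0)=X_0 .
\end{equation}
In finite dimension, C\'epa \cite{Cep} solved \eqref{abs} when $\dom A$ has interior points. Garrido, P\'erez-Aros and Staudigl \cite{GPS} recently removed this condition by passing to the affine hull of $\dom A$. In infinite dimension, R\u{a}\c{s}canu \cite{Ras} assumed an inequality $r\|z\|_{E^*}\le(z,v-h)+C(1+\|v\|^2)$ on the graph of $A$, for some $r>0$, some $h$ and a densely embedded Banach space $E$. Stochastic variational inequalities for various classes of subdifferentials are studied in \cite{BR,BeR,GT}. We prove that \eqref{abs} is well posed with no condition on $A$.

The paper is organized as follows. Section~\ref{s:main} contains the assumptions and the results.

Section~\ref{s:abs} treats \eqref{abs}. The notion of solution is a stochastic form of B\'enilan's integral solution \cite{Ben}. As in \cite{Cep,Ras}, we smooth the noise and control the error by the variation of the drift. The new observation is that the drift always has finite variation along $\dom A-\dom A$, and that these directions suffice to approximate the noise.

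Section~\ref{s:ell} constructs the realization of $-\Div\gamma(\nabla\cdot)+\beta(\cdot)$ in $L^2(D)$. We replace the boundary condition by steep obstacles and double the variables, a method of Kruzhkov \cite{Kru} that Carrillo \cite{Car} adapted to Dirichlet problems. Our boundary terms cancel because a small ball centred on $\partial D$ lies half inside and half outside $D$.

Section~\ref{s:strong} proves existence of strong solutions, and Section~\ref{s:uniq} discusses their uniqueness. The counterexample there uses the geometry of Zhikov's checkerboard example \cite{Zhi}. Appendix~\ref{s:app} contains an approximation lemma.

\section{Setting and main results}\label{s:main}

We fix $T>0$, a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ with the usual conditions, and a cylindrical Wiener process $W$ on a separable Hilbert space $U$. Let $H$ be a separable real Hilbert space with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\HS$ be the space of Hilbert--Schmidt operators from $U$ to $H$. We write $\cS$ for the adapted processes in $L^2(\Omega;C([0,T];H))$ and $\cG$ for the progressively measurable processes in $L^2(\Omega\times(0,T);\HS)$. Throughout, $X_0\in L^2(\Omega,\mathcal F_0;H)$, and $B:\Omega\times[0,T]\times H\to\HS$ is progressively measurable with
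\begin{equation}\label{B}
\|B(\omega,t,x)-B(\omega,t,y)\|_{\HS}\le L_B\|x-y\|,\qquad B(\cdot,\cdot,0)\in\cG .
\end{equation}
We abbreviate $B(\omega,t,X(\omega,t))$ to $B(X)$.

Operators are identified with their graphs. For maximal monotone operators, $A_n\to A$ means that every $(v,z)\in A$ is a limit of points $(v_n,z_n)\in A_n$. This is equivalent to pointwise convergence of $(I+\tau A_n)^{-1}$ to $(I+\tau A)^{-1}$ for one, hence every, $\tau>0$. This convergence is metrizable, and it implies that limits of points of $A_n$ belong to $A$; see \cite[Chapter~3]{Att}.

Let $P$ be the orthogonal projection onto the closed span of $\dom A-\dom A$. We call $A$ \emph{nondegenerate} if $P=I$. As in \cite{GPS}, only the component $PB$ of the noise can act.

\begin{defi}\label{d:var}
A \emph{variational solution} of \eqref{abs} is a process $X\in\cS$ with values in $\overline{\dom A}$ and $X(0)=X_0$ such that, for every $(v,z)\in A$, almost surely for all $s\le t$,
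\begin{multline}\label{V}
\tfrac12\|X(t)-v\|^2+\int_s^t(z,X-v)\,dr\\
\le\tfrac12\|X(s)-v\|^2+\tfrac12\int_s^t\|PB(X)\|_{\HS}^2\,dr+\int_s^t(X-v,B(X)\,dW).
\end{multline}
\end{defi}

\begin{thm}\label{t:abs}
Let $A$ be any maximal monotone operator in $H$, and let $X_0\in\overline{\dom A}$ almost surely.
\begin{itemize}
\item[(i)] Problem \eqref{abs} has exactly one variational solution $X$.
\item[(ii)] If $\tilde X$ is the solution with data $\tilde X_0,\tilde B$, then, with $C=C(T,L_B)$,
\[
\|X-\tilde X\|_\cS\le C\big(\|X_0-\tilde X_0\|_{L^2(\Omega;H)}+\|B(\tilde X)-\tilde B(\tilde X)\|_\cG\big).
\]
\item[(iii)] Let $A_n\to A$, with all these operators nondegenerate. Let $X_0^n\in\overline{\dom A_n}$ be initial data converging to $X_0$ in $L^2(\Omega;H)$. Then the corresponding solutions converge to $X$ in $\cS$.
\end{itemize}
\end{thm}

We turn to \eqref{eq}--\eqref{bc}, with $H:=L^2(D)$ and $Q:=D\times(0,T)$. We assume only that
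\begin{gather}
\gamma\text{ and }\beta\text{ are maximal monotone},\qquad 0\in\gamma(0),\quad 0\in\beta(0),\label{A1}\\
0\in\intr\dom\gamma,\qquad\dom\beta\ne\{0\}.\label{A2}
\end{gather}
A pair $(a,b)$ satisfying \eqref{A1} is \emph{regular} if $a$ and $b$ are Lipschitz functions and $a$ is strongly monotone. In that case
\[
A_{a,b}\,u:=-\Div a(\nabla u)+b(u),\qquad \dom A_{a,b}:=\{u\in H^1_0(D):\Div a(\nabla u)\in H\},
\]
is maximal monotone. The classical theory \cite[Theorems~4.2.4, 4.2.5]{PR} gives a unique solution of \eqref{eq}--\eqref{bc} in $\cS\cap L^2(\Omega\times(0,T);H_0^1(D))$, together with It\^o's formula for the square of the norm. By that formula, the classical solution satisfies \eqref{V}. Every pair $(\gamma,\beta)$ is a limit of regular pairs, for instance of $(\gamma_\lambda+\lambda I,\beta_\lambda)$ as $\lambda\to0$, where $\gamma_\lambda,\beta_\lambda$ are the Yosida approximations.

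\begin{thm}\label{t:main}
Assume \eqref{A1}--\eqref{A2}. There is a maximal monotone operator $A_{\gamma,\beta}$ in $H$ with the following properties.
\begin{itemize}
\item[(i)] $A_{a_n,b_n}\to A_{\gamma,\beta}$ for every sequence of regular pairs with $a_n\to\gamma$ and $b_n\to\beta$. More generally, $(\gamma,\beta)\mapsto A_{\gamma,\beta}$ is continuous on the set of pairs satisfying \eqref{A1}--\eqref{A2}.
\item[(ii)] $A_{\gamma,\beta}$ is nondegenerate. The closure of its domain contains every $\phi\in C_c^\infty(D)$ such that $\nabla\phi$ takes values in $\intr\dom\gamma$ and $\phi$ takes values in $\dom\beta$.
\end{itemize}
Consequently, for $X_0\in\overline{\dom A_{\gamma,\beta}}$, problem \eqref{eq}--\eqref{bc}, understood as \eqref{abs} with $A=A_{\gamma,\beta}$, has a unique variational solution. It is the limit in $\cS$ of the classical solutions for every regular approximation of $(\gamma,\beta)$. It depends continuously on $X_0$, $B$, $\gamma$ and $\beta$ in the sense of Theorem~\ref{t:abs}.
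\end{thm}

\begin{rmk}
Condition \eqref{A2} excludes only trivial problems. If $0\notin\intr\dom\gamma$, then $\dom\gamma$ lies in a half-space $\{p\cdot e\ge0\}$. So whenever \eqref{A2} fails, $u=0$ is the only function in $W^{1,1}_0(D)$ with $\nabla u\in\dom\gamma$ and $u\in\dom\beta$ a.e. Property (i) can fail as well. If $J$ is the rotation by $\pi/2$ in $\R^2$, then $I+nJ$ and $nI$ have the same limit graph, but they generate $-\Delta$ and $-n\Delta$.
\end{rmk}

The next definition describes the class in which \cite{MS3} obtains existence and uniqueness.

\begin{defi}
A \emph{strong solution} of \eqref{eq}--\eqref{bc} is a progressively measurable triple $(X,\eta,\xi)$ such that
\begin{gather*}
X\in\cS\cap L^1(\Omega\times(0,T);W^{1,1}_0(D)),\qquad |\eta|,\ \xi,\ \eta\cdot\nabla X,\ \xi X\in L^1(\Omega\times Q),\\
\eta\in\gamma(\nabla X),\qquad\xi\in\beta(X)\qquad\text{a.e. in }\Omega\times Q,
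\end{gather*}
and, almost surely for all $t$, in the sense of distributions on $D$,
\begin{equation}\label{weak}
X(t)-\int_0^t\Div\eta\,dr+\int_0^t\xi\,dr=X_0+\int_0^tB(X)\,dW .
\end{equation}
It obeys the \emph{energy inequality} if, almost surely for all $s\le t$,
\begin{equation}\label{EI}
\tfrac12\|X(t)\|^2+\int_s^t\!\!\int_D(\eta\cdot\nabla X+\xi X)\le\tfrac12\|X(s)\|^2+\tfrac12\int_s^t\|B(X)\|^2_{\HS}\,dr+\int_s^t(X,B(X)\,dW).
\end{equation}
\end{defi}

\begin{thm}\label{t:strong}
Assume \eqref{A1}, and
\begin{equation}\label{A3}
\dom\gamma=\R^d,\qquad\dom\beta=\R,\qquad\lim_{|p|\to\infty}\ \inf_{\zeta\in\gamma(p)}\frac{\zeta\cdot p}{|p|}=\infty .
\end{equation}
Then for every $X_0$ the variational solution $X$ exists, and it is the first component of a strong solution obeying \eqref{EI}.
\end{thm}

\begin{thm}\label{t:uniq}
Assume \eqref{A1}, \eqref{A3}, and $\gamma=\partial k$ with $k$ convex and $k(0)=0$.
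\begin{itemize}
\item[(i)] If a strong solution $(X,\eta,\xi)$ obeys \eqref{EI}, then $X$ is the variational solution. In particular, $X$ and $-\Div\eta+\xi$ are unique.
\item[(ii)] If $k$ satisfies the first condition in \eqref{sym}, then every strong solution obeys \eqref{EI}.
\end{itemize}
\end{thm}

\begin{thm}\label{t:cex}
Let $d=2$, $\beta=0$ and $B=0$. There are a strictly convex $k\in C^1(\R^2)$, with $k(0)=0$ and $|p|^{3/2}\le k(p)\le2(1+|p|^3)$, and a deterministic $X_0\in H$, such that \eqref{eq}--\eqref{bc} with $\gamma=\nabla k$ has two strong solutions with different first components.
\end{thm}

\begin{rmk}
For $\gamma=\partial k$, the limit in \eqref{A3} says that $k$ is superlinear. Thus Theorems~\ref{t:strong} and \ref{t:uniq} contain the main theorem of \cite{MS3}, with no symmetry of $j$. Under the Leray--Lions conditions, the integrability of $\eta\cdot\nabla X$ gives the bounds on $\nabla X$ and $\eta$ found in \cite{Sca}. Some coercivity is needed in Theorem~\ref{t:strong}, as $\gamma=0$ shows. We do not use the It\^o formulas of \cite{Sca,MS2,MS3}. Their proofs interchange the gradient with the resolvent of the Dirichlet Laplacian, and these operators do not commute on a bounded domain.
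\end{rmk}

\begin{rmk}
When $\gamma$ has no potential, the strong solution of Theorem~\ref{t:strong} is singled out by \eqref{V}. We do not know whether \eqref{EI} alone suffices in that case.
\end{rmk}

\section{Well-posedness for a general maximal monotone operator}\label{s:abs}

We use two deterministic results from \cite[Lemma~3.1, Proposition~3.3, Theorem~3.16]{Bre}.
\begin{itemize}
\item[(D1)] For $y_0\in\dom A$ and $f\in C^1([0,T];H)$ there is a unique Lipschitz function $y$ with $y(0)=y_0$ and $f-y'\in Ay$ a.e. The map $(y_0,f)\mapsto y$ is Lipschitz from $H\times L^1(0,T;H)$ to $C([0,T];H)$.
\item[(D2)] If $A_n\to A$, $y_0^n\to y_0$ and $f_n\to f$ in $L^1(0,T;H)$, then the corresponding solutions converge uniformly.
\end{itemize}
Until Subsection~\ref{ss:mult} all operators are nondegenerate and the noise is additive, $B=G\in\cG$. We put $M:=\int_0^\cdot G\,dW$, write $[M]$ for its scalar quadratic variation, and set $\|f\|_t:=\sup_{s\le t}\|f(s)\|$.

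\subsection{A priori estimates}

Given a variational solution $X$, define the continuous adapted processes
\begin{equation}\label{KD}
K:=X_0+M-X,\qquad \cD:=\tfrac12\|X_0\|^2-\tfrac12\|X\|^2+\tfrac12[M]+\int_0^\cdot(X,dM).
\end{equation}
Expanding the squares shows that \eqref{V} is equivalent to
\begin{equation}\label{Dvz}
\cD_{v,z}:=\cD-(K,v)-\int_0^\cdot(z,X-v)\,dr\quad\text{is nondecreasing.}
\end{equation}
Since $A$ is separable and $\cD_{v,z}$ is continuous in $(v,z)$, this holds almost surely for all $(v,z)\in A$ at once.

Fix $(v^i,z^i)\in A$ for $i=0,\dots,m$, and set $e^i:=v^i-v^0$ and $\cD^i:=\cD_{v^i,z^i}$. In the next two lemmas, $C$ and $\eps_0$ depend only on $T$, $m$, and an upper bound for the norms of $v^i$, $z^i$, the initial data in $L^2(\Omega;H)$, and the martingales in $\cS$. They do not otherwise depend on $A$.

\begin{lem}\label{l:var}
$\E\|X\|_T^2+\sum_{i=1}^m\E\Var_{[0,T]}(K,e^i)\le C$.
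\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{en0}
\tfrac12\|X-v^0\|^2+\cD^0=\tfrac12\|X_0-v^0\|^2+\tfrac12[M]+\int_0^\cdot(X-v^0,dM)-\int_0^\cdot(z^0,X-v^0)\,dr .
\end{equation}
As $\cD^0\ge0$, the Davis and Young inequalities give $\E\|X\|_T^2+\E\cD^0(T)\le C$. Next,
\begin{equation}\label{key}
(K,e^i)=\cD^0-\cD^i+\int_0^\cdot\big[(z^0,X-v^0)-(z^i,X-v^i)\big]\,dr .
\end{equation}
Both $\cD^0$ and $\cD^i$ are nondecreasing and start from $0$, and \eqref{key} itself bounds $\cD^i(t)$. Hence
\begin{equation}\label{varb}
\Var_{[0,t]}(K,e^i)\le2\cD^0(t)+C\big(1+\|K\|_t+\|X\|_t\big).\qedhere
\end{equation}
\end{proof}

\subsection{Comparison with a smoothly forced equation}

Let $N^1,\dots,N^m$ be real continuous square-integrable martingales, extended by $0$ to $t\le0$. Let $w^i:=\rho_h*N^i$, where $\rho_h\in C_c^\infty(0,h)$ is a probability density. These processes are smooth and adapted. Put
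\[
N:=\sum_iN^ie^i,\qquad w:=\sum_iw^ie^i,\qquad\sigma:=T\wedge\inf\{t:\max_i|N^i(t)-w^i(t)|\ge\eps\}.
\]
Given $Y_0\in L^2(\Omega,\mathcal F_0;H)$ with values in $\dom A$, solve $Y'+AY\ni w'$, $Y(0)=Y_0$, path by path. By (D1), $Y$ is adapted and has Lipschitz paths.

\begin{lem}\label{l:comp}
There is an absolute constant $C_0$ such that, for all $h>0$ and $0<\eps\le\eps_0$,
\[
\E\|X-Y\|_\sigma^2\le C_0\big(\E\|X_0-Y_0\|^2+\E[M-N]_T\big)+C\eps .
\]
\end{lem}

\begin{proof}
Set $\zeta:=w'-Y'\in AY$, $L:=\int_0^\cdot\zeta\,dr$, $R:=N-w$ and $Z:=Y+R=Y_0-L+N$. We take $\eps_0\le1$, so that $\|R\|_\sigma\le C\eps\le C$.

\emph{Step 1: the variation of $L$.} The processes $\tilde\cD^i:=\int_0^\cdot(\zeta-z^i,Y-v^i)\,dr$ are nondecreasing, and \eqref{key} holds with $L,\tilde\cD^i,Y$ in place of $K,\cD^i,X$. As in \eqref{varb},
\[
\mathcal V:=\sum_i\Var_{[0,\sigma]}(L,e^i)\le C\big(1+\tilde\cD^0(\sigma)+\|Z\|_\sigma+\|Y_0\|+\|N\|_T\big).
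\]
It\^o's formula gives
\[
\tfrac12\|Z-v^0\|^2+\tilde\cD^0=\tfrac12\|Y_0-v^0\|^2+\tfrac12[N]+\int_0^\cdot(Z-v^0,dN)-\int_0^\cdot\big[(z^0,Y-v^0)+(\zeta,R)\big]dr .
\]
Up to time $\sigma$, the integral of $(\zeta,R)$ is at most $\eps\mathcal V$ in absolute value. If $\eps_0$ is small, the resulting multiple of $\tilde\cD^0(\sigma)$ is absorbed on the left. The Davis and Young inequalities, after localization, give $\E\|Z\|^2_\sigma+\E\tilde\cD^0(\sigma)\le C$. Hence $\E\mathcal V\le C$.

\emph{Step 2: $Y$ as a test function.} For a.e. $s$ we may take $(v,z)=(Y(s),\zeta(s))$ in \eqref{Dvz}. Thus
\[
\big(K(s+r)-K(s),Y(s)\big)+\int_s^{s+r}\big(\zeta(s),X(u)-Y(s)\big)\,du\le\cD(s+r)-\cD(s).
\]
Divide by $r$, integrate over $s\in(0,t-r)$, and move the difference quotient from $K$ to $Y$. Since $K,\cD,X$ are continuous and $Y$ is Lipschitz, letting $r\to0$ yields
\begin{equation}\label{KY}
(K,Y)\le\cD+\int_0^\cdot(K,dY)-\int_0^\cdot(\zeta,X-Y)\,dr .
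\end{equation}

\emph{Step 3: conclusion.} Let $V:=X-Z$ and $R^i:=N^i-w^i$. Then
\[
\tfrac12\|V\|^2=\tfrac12\|X\|^2+\tfrac12\|Z\|^2-(X_0+M,Z)+(K,Y)+\sum_i(K,e^i)R^i .
\]
Use \eqref{KD} for the first term on the right and \eqref{KY} for the fourth. The other terms are products of continuous semimartingales, because $(K,e^i)$ has finite variation by Lemma~\ref{l:var}. It\^o's product rule applies to them. The process $\cD$ cancels, and we get
\begin{align*}
\tfrac12\|V\|^2\le{}&\tfrac12\|V(0)\|^2+\tfrac12[M-N]+\int_0^\cdot(V,dM)-\int_0^\cdot(V,dZ)\\
&-\int_0^\cdot(\zeta,X-Y)\,dr+\sum_i\int_0^\cdot R^i\,d(K,e^i).
\end{align*}
Since $dZ=dN-\zeta\,dr$ and $V=X-Y-R$, this reads
\[
\tfrac12\|V\|^2\le\tfrac12\|X_0-Y_0\|^2+\tfrac12[M-N]+\int_0^\cdot(V,d(M-N))+\sum_i\int_0^\cdot R^i\,d(K-L,e^i).
\]
By Lemma~\ref{l:var} and Step 1, the supremum of the last sum on $[0,\sigma]$ has expectation at most $C\eps$. The Davis and Young inequalities, together with $\|R\|_\sigma\le C\eps$, finish the proof.
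\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{p:lim}
Let $A_n\to A$ and $X_0^n\to X_0$ in $L^2(\Omega;H)$, with $X_0\in\overline{\dom A}$. If $X_n$ is any variational solution with data $(A_n,X^n_0,G)$, then $X_n$ converges in $\cS$ to a variational solution with data $(A,X_0,G)$.
\end{prop}

\begin{proof}
Let $\alpha\in(0,1)$. Choose $\tau>0$ such that $Y_0:=(I+\tau A)^{-1}X_0$ satisfies $\E\|X_0-Y_0\|^2\le\alpha$. By nondegeneracy we can choose $(v^i,z^i)\in A$ such that the orthogonal projection $N=\sum_iN^ie^i$ of $M$ onto the span of the $e^i$ satisfies $\E[M-N]_T\le\alpha$. Take $(v_n^i,z_n^i)\in A_n$ converging to $(v^i,z^i)$.

Apply Lemma~\ref{l:comp} to $X_n$, with these points, the same real martingales $N^i$, and the initial value $(I+\tau A_n)^{-1}X_0$. Call $Y_n$ the comparison process. The constants $C,\eps_0$ and the time $\sigma$ do not depend on $n$. Fix $\eps$ with $C\eps\le\alpha$, and then $h$ with $\mathbb P(\sigma<T)\le\alpha$. We obtain
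\[
\limsup_n\E\|X_n-Y_n\|^2_\sigma\le(2C_0+1)\alpha .
\]
By (D2), $Y_n$ converges uniformly, almost surely, to the process $Y$ associated with $A$. Therefore
\[
\limsup_n\E\big[1\wedge\|X_n-Y\|_T\big]\le\sqrt{(2C_0+1)\alpha}+\alpha .
\]
As $\alpha$ is arbitrary, $X_n$ converges in probability in $C([0,T];H)$. The limit $X$ is also a limit of processes $Y$, so it takes values in $\overline{\dom A}$.

By Lemma~\ref{l:var} and Fatou's lemma, $\|X_n-X\|_T$ is bounded in $L^2(\Omega)$. Hence
\[
\E\big[\|X_n-X\|_T\,(1+[M]_T^{1/2})\big]\to0 .
\]
By Davis' inequality, the right-hand side of \eqref{en0} for $X_n$ converges in $L^1(\Omega;C([0,T]))$. It follows that $\|X_n\|_T^2$ is uniformly integrable, so $X_n\to X$ in $\cS$. Finally, every $(v,z)\in A$ is a limit of points of $A_n$, and \eqref{V} passes to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:abs}}\label{ss:mult}

\emph{Additive noise.} The Yosida approximations $A_\lambda$ are Lipschitz and converge to $A$. By It\^o's formula, the usual solutions of the equations with drift $A_\lambda$ are variational solutions. Proposition~\ref{p:lim} thus gives existence. Applied with $A_n=A$ to a sequence alternating between two solutions, it gives uniqueness. Denote the solution by $S_A(X_0,G)$. With an absolute constant $C$,
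\begin{equation}\label{lip}
\E\|S_A(X_0,G)-S_A(\tilde X_0,\tilde G)\|_t^2\le C\Big(\E\|X_0-\tilde X_0\|^2+\E\int_0^t\|G-\tilde G\|^2_{\HS}\,dr\Big).
\end{equation}
Indeed, this holds for $A_\lambda$ by It\^o's formula, monotonicity and Davis' inequality, and it passes to the limit.

\emph{Multiplicative noise.} Variational solutions are the fixed points of $X\mapsto S_A(X_0,B(X))$. By \eqref{B} and \eqref{lip}, this map is a contraction of $\cS$ for the norm $\sup_te^{-ct}(\E\|X\|_t^2)^{1/2}$ when $c$ is large. This proves (i), and (ii) follows from \eqref{lip} and Gronwall's lemma. In the setting of (iii), the same two tools give
\[
\|X_n-X\|_\cS\le C\|S_{A_n}(X_0^n,B(X))-S_A(X_0,B(X))\|_\cS ,
\]
and the right-hand side tends to $0$ by Proposition~\ref{p:lim}.

\emph{Degenerate operators.} Fix $v^0\in\dom A$ and let $A':=\{(v-v^0,Pz):(v,z)\in A\}$. This operator is monotone and nondegenerate in $PH$. It is maximal, because $v+z=f+v^0$ with $f\in PH$ implies $(v-v^0)+Pz=f$. A process $X$ is a variational solution for $A$ and $B$ if and only if $X-v^0$ is one for $A'$ and $PB(v^0+\cdot)$. So (i) and (ii) hold for $A$ too. \qed

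\section{The elliptic operator}\label{s:ell}

In this section we prove Theorem~\ref{t:main}. Embed $\overline D$ in a large flat torus $\T$ and put $D^e:=\T\setminus\overline D$ and $\delta(x):=\dist(x,\partial D)$. We write $g^h:=g(\cdot+h)$, $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\Ball_\eps$ for a ball of radius $\eps$, and $\theta_s(r):=\max(-1,\min(r/s,1))$. Fix $f\in C_c^\infty(D)$, extended by zero, and let $\Lambda:=1+\|f\|_\infty+\Lip f$.

\subsection{The approximating obstacle problem}

Let $(a,b)$ be a regular pair. The operator $\mathcal Tw:=w+b(w)-\Div a(\nabla w)$ is Lipschitz and strongly monotone from $H^1(\T)$ to its dual. For $N\ge\Lambda$ and $\kappa>0$ set $\psi:=\kappa+N\delta$. There is a unique $w=w_{N,\kappa}\in H^1(\T)$ such that
\begin{equation}\label{VI}
|w|\le\psi,\qquad\langle\mathcal Tw-f,\phi-w\rangle\ge0\quad\text{for all }\phi\in H^1(\T)\text{ with }|\phi|\le\psi .
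\end{equation}

\begin{lem}\label{l:obs}
\begin{itemize}
\item[(i)] $|w|\le\Lambda$, $\Lip w\le N$, and $|w_{N,\kappa}-w_{N,\kappa'}|\le|\kappa-\kappa'|$.
\item[(ii)] $\nu:=f-\mathcal Tw$ is a measure. Its positive and negative parts are carried by the sets $C_\pm:=\{w=\pm\psi\}\subset\{\delta\le\Lambda/N\}$. Moreover
\[
|\nu|(\T)+\|b(w)\|_1\le\|f\|_1,\qquad\int_\T a(\nabla w)\cdot\nabla w\le\|f\|_2^2 .
\]
\item[(iii)] $|w|<\kappa$ a.e. in $D^e$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $w_1,w_2$ solve \eqref{VI} with data $(f_1,\psi_1)$ and $(f_2,\psi_2)$, where $|f_1-f_2|\le c$ and $|\psi_1-\psi_2|\le c$. With $g:=(w_1-w_2-c)^+$, the functions $w_1-g$ and $w_2+g$ are admissible in the respective problems. Adding the two inequalities gives $\int g^2\le0$. By symmetry, $|w_1-w_2|\le c$. Now compare $w$ with $0$, with $w^h$, and with $w_{N,\kappa'}$.

(ii) The sets $C_\pm$ are compact and disjoint, and they lie in $\{\delta\le\Lambda/N\}$ by (i). By \eqref{VI}, $\nu\ge0$ off $C_-$ and $\nu\le0$ off $C_+$. This gives the first claim. By mollification, $\mathcal Tw+\nu=f$ may be tested with Lipschitz functions. Testing with $w$, and with $\theta_s(w)$ as $s\to0$, gives the bounds.

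(iii) Since $w\le\kappa$ on $\partial D$, we may take $\phi=w-(w-\kappa)^+1_{D^e}$ in \eqref{VI}. As $f=0$ in $D^e$, we find $w\le\kappa$ there. Likewise $w\ge-\kappa$ in $D^e$. Thus $D^e$ contains no contact points, and $\mathcal Tw=0$ in $D^e$. Test this equation with $\chi\,(w-\kappa+s)^+/s$, where $0\le\chi\in C_c^\infty(D^e)$, and let $s\to0$:
\[
\kappa\int_{\{w=\kappa\}}\chi\le-\int_{\{w=\kappa\}}a(\nabla w)\cdot\nabla\chi=0 .
\]
The equality holds because $\nabla w=0$ a.e. on a level set. The level $-\kappa$ is treated in the same way.
\end{proof}

\subsection{An estimate independent of the nonlinearities}

\begin{lem}\label{l:half}
Let $u:=(I+A_{a,b})^{-1}f$. Then $|u|\le\Lambda$ and, for large $N$,
\[
\|u-w_{N,\kappa}\|_{L^1(D)}\le|\T|\kappa+\omega(N),
\]
where $\omega(N)\to0$ as $N\to\infty$, and $\omega$ depends only on $f$, $D$ and $\T$.
\end{lem}

\begin{proof}
Let $N'\ge N$, and let $w,\nu$ and $\tilde w,\tilde\nu$ correspond to $(N,\kappa)$ and $(N',\kappa)$. Test the difference of the equations for $w$ and $\tilde w^h$ with $\theta_s(w-\tilde w^h)$. The terms containing $a$ and $b$ are nonnegative. Letting $s\to0$, we get
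\begin{align*}
\|w-\tilde w^h\|_1\le\|f-f^h\|_1&-\int\sgn\big(w(x)-\tilde w(x+h)\big)\,\nu(dx)\\
&-\int\sgn\big(\tilde w(x)-w(x-h)\big)\,\tilde\nu(dx).
\end{align*}
We average over $|h|<\eps:=N^{-1/2}$. If $x\in C_\pm$, then $\pm w(x)\ge\kappa$. By Lemma~\ref{l:obs}(iii), $\pm\sgn(w(x)-\tilde w(y))=1$ for a.e. $y\in D^e$. This quantity is at least $-1$ for all other $y$. Hence its mean over $y\in\Ball_\eps(x)$ is at least $-\mu(N)$, where
\[
\mu(N):=\sup_{\delta(x)\le\Lambda/N}\left|\frac{2\,|\Ball_\eps(x)\cap D|}{|\Ball_\eps|}-1\right| .
\]
Since $\partial D$ is of class $C^1$ and $\Lambda/N=o(\eps)$, we have $\mu(N)\to0$. The same reasoning applies to $\tilde\nu$. Therefore
\[
\frac1{|\Ball_\eps|}\int_{|h|<\eps}\|w-\tilde w^h\|_1\,dh\le\Lambda|\T|\eps+2\|f\|_1\,\mu(N)=:\tfrac12\omega(N).
\]
This bound also holds with $\tilde w$ in place of $w$, for the same $\eps$. The triangle inequality gives $\|w-\tilde w\|_1\le\omega(N)$. By Lemma~\ref{l:obs}(i),
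\[
\|w_{N,\kappa}-w_{N',1/N'}\|_1\le\omega(N)+|\T|\kappa\qquad\text{for large }N' .
\]

It remains to identify the limit as $N'\to\infty$, with $(a,b)$ fixed. The functions $w_{N',1/N'}$ are bounded in $H^1(\T)$, and any weak limit point $\bar w$ has zero trace on $\partial D$. Every $\phi\in C_c^\infty(\T\setminus\partial D)$ is admissible for large $N'$. By monotonicity, $\langle\mathcal T\phi-f,\phi-\bar w\rangle\ge0$. By density this holds for all $\phi\in H^1(\T)$ with zero trace on $\partial D$. Minty's argument then gives $\bar w=u$ in $D$.
\end{proof}

\subsection{Passage to the limit}

Let $(a_n,b_n)$ be regular pairs converging to $(\gamma,\beta)$. For $y=(p,r)\in\R^{d+1}$ put $F_n(y):=(a_n(p),b_n(r))$. Then $F_n\to\gamma\times\beta$.

\begin{lem}\label{l:fin}
\begin{itemize}
\item[(i)] For $p_0\in\intr\dom\gamma$ there are $c,C>0$ such that, for large $n$ and all $p$,
\[
c|a_n(p)|\le a_n(p)\cdot(p-p_0)+C(1+|p|).
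\]
In particular, $(a_n)$ is uniformly bounded on compact subsets of $\intr\dom\gamma$.
\item[(ii)] Given $R,\alpha>0$, for all large $n,m$ and all $|y|,|y'|\le R$,
\[
(F_n(y)-F_m(y'))\cdot(y-y')\ge-\alpha\,(1+|F_n(y)|)(1+|F_m(y')|).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) For small $r>0$, the $2d$ points $p_0\pm r\mathbf e_i$ belong to $\dom\gamma$. Each is a limit of points $q_n$ with $a_n(q_n)$ bounded. Monotonicity gives
\[
a_n(p)\cdot(q_n-p_0)\le a_n(p)\cdot(p-p_0)+C(1+|p|).
\]
Take the maximum over the $2d$ choices. For $|p-p_0|\le c/2$ the resulting inequality bounds $a_n(p)$.

(ii) Suppose the inequality fails along $n_i,m_i\to\infty$ at points $y_i,y_i'$. Put $Z_i:=F_{n_i}(y_i)$ and $Z_i':=F_{m_i}(y_i')$. The left-hand side is at least $-2R(|Z_i|+|Z_i'|)$, so $\min(|Z_i|,|Z_i'|)\le4R/\alpha$. By symmetry and compactness we may assume $(y_i',Z_i')\to(y',Z')\in\gamma\times\beta$. Choose $\tilde y_i\to y'$ with $F_{n_i}(\tilde y_i)\to Z'$. Then
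\[
(Z_i-Z_i')\cdot(y_i-y_i')=(Z_i-F_{n_i}(\tilde y_i))\cdot(y_i-\tilde y_i)+o(1+|Z_i|).
\]
The first term on the right is nonnegative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Fix $N$ and $\kappa$, and let $w_n,\nu_n$ correspond to $(a_n,b_n)$. The functions $y_n:=(\nabla w_n,w_n)$ are uniformly bounded. By Lemma~\ref{l:obs}(ii) and Lemma~\ref{l:fin}(i) with $p_0=0$, the functions $F_n(y_n)$ are bounded in $L^1(\T)$.

Test the difference of the equations for $w_n$ and $w_m^h$ with $w_n-w_m^h$. On the contact sets of $w_n$ we have $\pm(w_n-w_m^h)\ge\psi-\psi^h\ge-N|h|$, and similarly on those of $w_m^h$. Hence, with $C$ independent of $n,m,h$,
\[
\|w_n-w_m^h\|_2^2+\int_\T\big(F_n(y_n)-F_m(y_m^h)\big)\cdot(y_n-y_m^h)\le C|h| .
\]
Average over $|h|<\eps$. By Lemma~\ref{l:fin}(ii), for large $n,m$ the mean of the integral is at least
\[
-\alpha\,|\Ball_\eps|^{-1}\,\big\|1+|F_n(y_n)|\big\|_1\,\big\|1+|F_m(y_m)|\big\|_1 .
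\]
Also $|w_m^h-w_m|\le N\eps$. Let $n,m\to\infty$, then $\alpha\to0$, then $\eps\to0$. This shows that $(w_n)$ is Cauchy in $L^2(\T)$.

Since $N$ and $\kappa$ are arbitrary, Lemma~\ref{l:half} shows that $(I+A_{a_n,b_n})^{-1}f$ is Cauchy in $L^1(D)$. Being uniformly bounded, it converges in $H$. Resolvents are contractions, so the convergence extends to all $f\in H$. Interlacing two approximating sequences shows that the limit $\mathcal Jf$ depends only on $(\gamma,\beta)$ and $f$. It inherits the inequality $\|\mathcal Jf-\mathcal Jg\|^2\le(\mathcal Jf-\mathcal Jg,f-g)$. Therefore
\[
A_{\gamma,\beta}:=\{(\mathcal Jf,f-\mathcal Jf):f\in H\}
\]
is maximal monotone, with resolvent $\mathcal J$, and $A_{a_n,b_n}\to A_{\gamma,\beta}$. Continuity in $(\gamma,\beta)$ follows by a diagonal argument, since the convergence of graphs is metrizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
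Let $\phi$ be as in the statement and $u_n:=(I+\tau A_{a_n,b_n})^{-1}\phi$. Testing with $u_n$ and $\theta_s(u_n)$ gives $\|u_n\|\le\|\phi\|$ and $\|b_n(u_n)\|_{L^1(D)}\le\|\phi\|_1/\tau$. Moreover,
\begin{equation}\label{dom}
\frac1\tau\|u_n-\phi\|^2=\int_Da_n(\nabla u_n)\cdot\nabla(\phi-u_n)+\int_Db_n(u_n)(\phi-u_n).
\end{equation}
Below, $C$ is independent of $n$ and $\tau$.

Let $\rho$ be an even mollifier with small support and $\tilde a_n:=\rho*a_n$. Integrate the inequality $(a_n(p)-a_n(q-y))\cdot(p-q+y)\ge0$ against $\rho(y)$. By Lemma~\ref{l:fin}(i), for $q$ in the range of $\nabla\phi$,
\[
a_n(p)\cdot(q-p)\le\tilde a_n(q)\cdot(q-p)+C .
\]
Also $\tilde a_n(\nabla\phi)$ is bounded in $C^1(\overline D)$. After an integration by parts, the first integral in \eqref{dom} is at most $C$.

The numbers $\min\phi$ and $\max\phi$ belong to $\dom\beta$, so they are limits of levels at which $b_n$ stays bounded. Truncating $\phi$ at those levels gives $\phi_n\to\phi$ uniformly, with $|b_n(\phi_n)|\le C$. Since
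\[
b_n(u_n)(\phi-u_n)\le b_n(u_n)(\phi-\phi_n)+b_n(\phi_n)(\phi_n-u_n),
\]
the upper limit of the second integral in \eqref{dom} is at most $C$.

Thus $\|(I+\tau A_{\gamma,\beta})^{-1}\phi-\phi\|^2\le C\tau$, and $\phi\in\overline{\dom A_{\gamma,\beta}}$. By \eqref{A2}, this applies to $0$ and to some nonzero multiple of every nonnegative test function. So $A_{\gamma,\beta}$ is nondegenerate. The remaining assertions of Theorem~\ref{t:main} follow from Theorem~\ref{t:abs}.
\end{proof}

\section{Existence of strong solutions}\label{s:strong}

We prove Theorem~\ref{t:strong}. By Theorem~\ref{t:main}(ii), $\dom A_{\gamma,\beta}$ is dense, so the variational solution $X$ exists for every $X_0$. Put $G:=B(X)$. Let $X_\lambda$ be the classical solution for the pair $(\gamma_\lambda+\lambda I,\beta_\lambda)$ with additive noise $G$, where $\lambda$ runs through a sequence tending to $0$. Then $X_\lambda\to X$ in $\cS$.

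\subsection{A priori estimates}

Set
\begin{gather*}
\eta_\lambda:=\gamma_\lambda(\nabla X_\lambda),\qquad p_\lambda:=\nabla X_\lambda-\lambda\eta_\lambda,\qquad\sigma_\lambda:=\eta_\lambda+\lambda\nabla X_\lambda,\\
\xi_\lambda:=\beta_\lambda(X_\lambda),\qquad r_\lambda:=X_\lambda-\lambda\xi_\lambda,
\end{gather*}
so that $\eta_\lambda\in\gamma(p_\lambda)$ and $\xi_\lambda\in\beta(r_\lambda)$. It\^o's formula gives
\begin{equation}\label{apr}
\E\int_Q\big(\eta_\lambda\cdot p_\lambda+\xi_\lambda r_\lambda+\lambda|\eta_\lambda|^2+\lambda|\nabla X_\lambda|^2+\lambda\xi_\lambda^2\big)\le C .
\end{equation}
Monotonicity, tested at the points $\pm R\mathbf e_i$, gives $R|\zeta|\le\sqrt d\,\zeta\cdot p+C_R(1+|p|)$ for $\zeta\in\gamma(p)$. Together with \eqref{A3}, this yields for every $\eps>0$
\[
|p|+|\zeta|\le\eps\,\zeta\cdot p+C_\eps\quad(\zeta\in\gamma(p)),\qquad|\chi|\le\eps\chi r+C_\eps\quad(\chi\in\beta(r)).
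\]
So $p_\lambda,\eta_\lambda,\xi_\lambda$ are uniformly integrable on $\Omega\times Q$. By \eqref{apr} and the Dunford--Pettis theorem, along a subsequence,
\[
p_\lambda,\ \nabla X_\lambda\rightharpoonup\nabla X,\qquad\eta_\lambda,\ \sigma_\lambda\rightharpoonup\eta,\qquad\xi_\lambda\rightharpoonup\xi\qquad\text{in }L^1(\Omega\times Q).
\]
Closed subspaces are weakly closed. Hence the limits are progressively measurable and $X\in L^1(\Omega\times(0,T);W_0^{1,1}(D))$. Equation \eqref{weak} passes to the limit for each $t$, and holds for all $t$ at once by continuity.

\subsection{Identification of the limits}

We may assume $r_\lambda\to X$ a.e. By Egorov's theorem, up to a set of arbitrarily small measure, this convergence is uniform and $X$ is bounded. On the remaining set we can pass to the weak limit in $(\xi_\lambda-\chi)(r_\lambda-r)\ge0$ for $\chi\in\beta(r)$. By maximality, $\xi\in\beta(X)$ a.e. Since $\xi_\lambda X_\lambda\ge\xi_\lambda r_\lambda\ge0$, the same argument gives, for bounded $\psi\ge0$,
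\begin{equation}\label{lscxi}
\liminf\E\int_Q\psi\,\xi_\lambda X_\lambda\ge\E\int_Q\psi\,\xi X .
\end{equation}

For $\gamma$ we use one of the convex representations introduced in \cite{Fit,BS}. Let $c$ be the largest convex lower semicontinuous function on $\R^d\times\R^d$ with $c(q,\zeta)\le\zeta\cdot q$ on the graph of $\gamma$. For $(q',\zeta')\in\gamma$, monotonicity shows that the affine function on the right of
\begin{equation}\label{c1}
c(q,\zeta)\ge\zeta\cdot q'+\zeta'\cdot q-\zeta'\cdot q'
\end{equation}
is a competitor, which proves \eqref{c1}. In particular $c\ge0$. Fixing $(q,\zeta)$ in \eqref{c1} and using the definition of $c$ once more, we obtain
\begin{equation}\label{c2}
c(q,\zeta)+c(q',\zeta')\ge\zeta\cdot q'+\zeta'\cdot q\qquad\text{for all }q,\zeta,q',\zeta' .
\end{equation}
Thus $c(q,\zeta)\ge\zeta\cdot q$. By \eqref{c1} and maximality, equality implies $\zeta\in\gamma(q)$.

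Let $e:=c(\nabla X,\eta)$. We have $\sigma_\lambda\cdot\nabla X_\lambda\ge c(p_\lambda,\eta_\lambda)\ge0$. Weak lower semicontinuity of convex integrals and Egorov's theorem give
\begin{equation}\label{lsc}
\liminf\E\int_Q\psi_\lambda\,\sigma_\lambda\cdot\nabla X_\lambda\ge\E\int_Q\psi\,e
\end{equation}
whenever $0\le\psi_\lambda\to\psi$ in measure and $\psi$ is bounded. In particular $e\in L^1(\Omega\times Q)$.

We now prove $e=\eta\cdot\nabla X$. Let $0\le\phi\in C_c^\infty(D)$, $\Theta(r):=\sqrt{1+r^2}-1$ and $\theta:=\Theta'$. Then $|\theta|\le1$ and $0<\theta'\le1$. For small $h$ put $Z:=X_\lambda-X_\lambda^h$. Near the support of $\phi$, the functions $\nabla Z$, $\sigma_\lambda$ and $\xi_\lambda$ are square integrable. So It\^o's formula for $\int\phi\,\Theta(Z)\,dx$ is justified by mollifying in $x$. It gives
\begin{align*}
\E\int_Q\phi\,\theta'(Z)(\sigma_\lambda-\sigma_\lambda^h)\cdot\nabla Z\le{}&\E\int_D\phi\,\Theta(X_0-X_0^h)+\tfrac12\E\int_0^T\|\sqrt\phi\,(G-G^h)\|_{\HS}^2\,dt\\
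&-\E\int_Q\theta(Z)\big[(\sigma_\lambda-\sigma_\lambda^h)\cdot\nabla\phi+(\xi_\lambda-\xi_\lambda^h)\phi\big].
\end{align*}
The sequence $X_\lambda$ is relatively compact in $L^2(\Omega\times Q)$, and $\sigma_\lambda,\xi_\lambda$ are uniformly integrable. Hence the right-hand side tends to $0$ as $h\to0$, uniformly in $\lambda$.

Average in $h$ against a mollifier $\rho_\eps$, and put $\chi(x,y):=\phi(x)\rho_\eps(y-x)$. We get
\begin{multline*}
\E\int_0^T\!\!\iint\chi\,\theta'\big(X_\lambda(x)-X_\lambda(y)\big)\big(\sigma_\lambda(x)-\sigma_\lambda(y)\big)\cdot\big(\nabla X_\lambda(x)-\nabla X_\lambda(y)\big)\,dx\,dy\,dt\le\varpi(\eps),
\end{multline*}
where $\varpi(\eps)\to0$ as $\eps\to0$ and $\varpi$ does not depend on $\lambda$. Expand the product and let $\lambda\to0$. The two diagonal terms are handled by \eqref{lsc}. In one cross term, $\sigma_\lambda(x)$ is multiplied by
\[
\int\chi\,\theta'\big(X_\lambda(x)-X_\lambda(y)\big)\nabla X_\lambda(y)\,dy=\int\theta\big(X_\lambda(x)-X_\lambda(y)\big)\nabla_y\chi\,dy .
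\]
This factor is uniformly bounded and converges in measure, so the term converges. The other cross term is treated in the same way. Undoing the integrations by parts for a.e. $(\omega,t)$, we arrive at
\[
\E\int_0^T\!\!\iint\chi\,\theta'\big(X(x)-X(y)\big)\big[e(x)+e(y)-\eta(x)\cdot\nabla X(y)-\eta(y)\cdot\nabla X(x)\big]\le\varpi(\eps).
\]
The bracket is nonnegative by \eqref{c2}. Substitute $y=x+\eps h$ and let $\eps\to0$. The integrand converges in measure, and Fatou's lemma yields $\E\int_Q\phi\,(e-\eta\cdot\nabla X)\le0$. Hence $e=\eta\cdot\nabla X$ and $\eta\in\gamma(\nabla X)$ a.e.

Finally, let $\cD_\lambda$ and $\cD$ be defined by \eqref{KD}. Then $\cD_\lambda(t)\to\cD(t)$ in $L^1(\Omega)$, and It\^o's formula says that
\[
\cD_\lambda(t)-\cD_\lambda(s)=\int_s^t\!\!\int_D(\sigma_\lambda\cdot\nabla X_\lambda+\xi_\lambda X_\lambda).
\]
Apply \eqref{lscxi} and \eqref{lsc} with $\psi=1_{F\times D\times(s,t)}$, for every $F\in\mathcal F$. This gives the integrability of $\xi X$, and \eqref{EI} almost surely for fixed $s,t$. By continuity, \eqref{EI} holds for all $s\le t$ at once. \qed

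\section{Uniqueness and non-uniqueness of strong solutions}\label{s:uniq}

Let $\gamma=\partial k$ and $\beta=\partial j$, with $k(0)=j(0)=0$, and assume \eqref{A3}. Then $k,j$ are finite and nonnegative, and $k$ is superlinear. Define
\[
\Phi(v):=\int_D\big(k(\nabla v)+j(v)\big)\quad\text{for }v\in W_0^{1,1}(D)\cap H,\qquad\Phi(v):=+\infty\quad\text{otherwise}.
\]
By the Dunford--Pettis theorem, this convex functional is lower semicontinuous on $H$. Its domain is dense, so $\partial\Phi$ is maximal monotone with dense domain.

Given a strong solution, define $K$ and $\cD$ by \eqref{KD} with $G=B(X)$. Equation \eqref{weak} becomes
\begin{equation}\label{Kv}
(K(t)-K(s),v)=\int_s^t\!\!\int_D(\eta\cdot\nabla v+\xi v),\qquad v\in C_c^\infty(D).
\end{equation}
Note that $k(\nabla X)+k^*(\eta)=\eta\cdot\nabla X$ and $j(X)\le\xi X$, where $k^*\ge0$ is the convex conjugate of $k$. So $k(\nabla X)$, $k^*(\eta)$ and $j(X)$ are integrable.

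\subsection{Proof of Theorem~\ref{t:uniq}}

(i) By \eqref{Kv}, the subgradient inequalities and \eqref{EI},
\[
(K(t)-K(s),v)\le\cD(t)-\cD(s)+\int_s^t\big(\Phi(v)-\Phi(X)\big)\,dr,\qquad v\in C_c^\infty(D).
\]
By Lemma~\ref{l:dens}, this extends to all $v$ with $\Phi(v)<\infty$. If $z\in\partial\Phi(v)$, then $\Phi(v)-\Phi(X)\le-(z,X-v)$. So \eqref{Dvz} holds for $A=\partial\Phi$. By Theorem~\ref{t:abs}, at most one process $X$ has this property. By Theorem~\ref{t:strong}, it is the variational solution of \eqref{eq}--\eqref{bc}. The equation then determines $-\Div\eta+\xi$.

(ii) The symmetry of $k$ and Young's inequality give
\begin{equation}\label{two}
|\zeta\cdot q|\le k^*(\zeta)+C(1+k(q)).
\end{equation}
By Lemma~\ref{l:dens} and Vitali's theorem, \eqref{Kv} therefore extends to all bounded $v$ with $\Phi(v)<\infty$.

Let $\theta$ be the truncation at levels $\pm R$, and put $\Psi(u):=\int_D\int_0^{u(x)}\theta(r)\,dr\,dx$ and $Y:=\theta(X)$. The functional $\Psi$ is convex, with $1$-Lipschitz gradient on $H$. Write $\Delta$ for the increment from $r$ to $r+h$. Since $X(r+h)+\Delta K=X(r)+\Delta M$,
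\[
\Psi(X(r+h))+(Y(r+h),\Delta K)\le\Psi(X(r)+\Delta M)\le\Psi(X(r))+(Y(r),\Delta M)+\tfrac12\|\Delta M\|^2 .
\]
Divide by $h$, integrate over $r\in(s,t-h)$, and let $h\to0$.

Let a bar denote the time average over $(r,r+h)$. For a.e. $r$, \eqref{Kv} gives
\[
h^{-1}(Y(r+h),\Delta K)=\int_D\big(\bar\eta\cdot\nabla Y(r+h)+\bar\xi\,Y(r+h)\big).
\]
By \eqref{two} and Jensen's inequality, the integrand is dominated by
\[
\overline{k^*(\eta)}+C\big(1+k(\nabla X(r+h))\big)+R\,|\bar\xi| ,
\]
which converges in $L^1$ almost surely. So this term tends to $\int_s^t\int_D(\eta\cdot\nabla Y+\xi Y)$.

By the stochastic Fubini theorem, the term with $(Y(r),\Delta M)$ tends in probability to $\int_s^t(Y,dM)$. The same theorem, applied to $\|\Delta M\|^2=\Delta[M]+2\int_r^{r+h}(M-M(r),dM)$, shows that the last term tends to $\frac12([M]_t-[M]_s)$. Hence
\[
\Psi(X(t))+\int_s^t\!\!\int_D(\eta\cdot\nabla Y+\xi Y)\le\Psi(X(s))+\int_s^t(Y,dM)+\tfrac12\big([M]_t-[M]_s\big).
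\]
Letting $R\to\infty$ gives \eqref{EI}. \qed

\subsection{Proof of Theorem~\ref{t:cex}}

We may assume $0\in D$. Let $\mathcal C:=\{p\in\R^2:p_2\ge|p_1|\}$ and
\[
k(p):=|p|^{3/2}+\dist(p,\mathcal C)^3 .
\]
This function is $C^1$ and strictly convex, and it has the stated growth. Moreover,
\begin{equation}\label{kprop}
k(p)\le\nabla k(p)\cdot p\le3k(p),\qquad\sup_{|q|\le1}|\nabla k(p+q)|\le C(1+k(p)).
\end{equation}
We construct a nonzero stationary strong solution.

Let $g(t):=\max(-1,\min(t,1))$. The function $\psi(x):=g(x_1/|x_2|)$ belongs to $W^{1,3/2}(D)$, since $|\nabla\psi|\le C/|x|$. So $F:=(\partial_2\psi,-\partial_1\psi)$ lies in $L^{3/2}$ and has zero divergence. Explicitly,
\[
F(x)=-\sgn(x_2)\,\frac{x}{x_2^2}\ \text{ if }|x_1|<|x_2|,\qquad F(x)=0\ \text{ otherwise}.
\]
Thus $F$ takes values in $-\mathcal C$, which is the polar cone of $\mathcal C$. Consequently
\[
F\cdot p\le|F|\dist(p,\mathcal C)\le\tfrac12k(p)+C|F|^{3/2}.
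\]
It follows that
\[
I(v):=\int_D\big(k(\nabla v)-F\cdot\nabla v\big)\in(-\infty,+\infty]
\]
is convex, lower semicontinuous and coercive on $W_0^{1,3/2}(D)$. Let $u$ be a minimizer. Then $k(\nabla u)\in L^1(D)$, and $u\in H$ by Sobolev's embedding.

We claim that $u\ne0$. Take $\chi\in C_c^\infty(D)$ radial and nonincreasing with $\chi(0)=1$, and set $v(x):=\chi(x)\,g(x_2/|x_1|)$. The gradient of $g(x_2/|x_1|)$ vanishes where $|x_1|<|x_2|$. Elsewhere it equals $(-x_2\sgn(x_1)/x_1^2,\,1/|x_1|)$, which belongs to $\mathcal C$. Hence $\dist(\nabla v,\mathcal C)\le|\nabla\chi|$ and $k(\nabla v)\in L^1(D)$. Furthermore,
\[
\int_DF\cdot\nabla v=-\int_{\{|x_1|<|x_2|\}}\frac{x\cdot\nabla\chi}{x_2^2}\,dx>0 .
\]
Since $k(tp)\le t^{3/2}k(p)$ for $t\in[0,1]$, we have $I(tv)<0=I(0)$ for small $t>0$. This proves the claim.

Put $\eta:=\nabla k(\nabla u)$. By \eqref{kprop}, $\eta$ and $\eta\cdot\nabla u$ are integrable, and $I$ may be differentiated at $u$ along test functions. This gives $\Div\eta=\Div F=0$. So the constant triple $(u,\eta,0)$ is a strong solution with $X_0=u$. It violates \eqref{EI}, because $\int_D\eta\cdot\nabla u\ge\int_Dk(\nabla u)>0$.

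Theorem~\ref{t:strong} provides a strong solution with the same data that obeys \eqref{EI}. Since $\gamma$ is single-valued and $\beta=0$, its first component differs from $u$. \qed

\appendix
\section{An approximation lemma}\label{s:app}

Results of the following kind are classical; compare \cite[Chapter~X]{ET}. We include a proof to show that symmetry plays no role.

\begin{lem}\label{l:dens}
If $\Phi(v)<\infty$, there are $v_m\in C_c^\infty(D)$ with $v_m\to v$ in $H\cap W^{1,1}(D)$ and $\Phi(v_m)\to\Phi(v)$. If $v$ is bounded, one can also arrange that $|v_m|\le\|v\|_\infty$ and $k(\nabla v_m)\to k(\nabla v)$ in $L^1(D)$.
\end{lem}

\begin{proof}
Truncations of $v$ converge to $v$ in $H\cap W^{1,1}(D)$ and in energy. So we may assume that $v$ is bounded, and we extend it by zero. Since $\partial D$ is locally a graph, there are a finite smooth partition of unity $(\phi_i)$ near $\overline D$ and translated mollifiers $\rho^i_\eps$ such that $\phi_i\,(\rho_\eps^i*v)\in C_c^\infty(D)$ for small $\eps$. For $s\in(0,1)$ put
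\[
v_{s,\eps}:=s\sum_i\phi_i\,(\rho^i_\eps*v),\qquad g_\eps:=\sum_i\nabla\phi_i\,(\rho^i_\eps*v).
\]
As $\eps\to0$, $g_\eps$ is uniformly bounded and tends to $0$ in measure on $D$. By convexity,
\[
k(\nabla v_{s,\eps})\le s\sum_i\phi_i\,\big(\rho^i_\eps*k(\nabla v)\big)+(1-s)\,k\Big(\frac{s\,g_\eps}{1-s}\Big)\quad\text{in }D.
\]
Hence $\limsup_{\eps\to0}\int_Dk(\nabla v_{s,\eps})\le\int_Dk(\nabla v)$. A diagonal sequence with $s\to1$ converges to $v$ in $H\cap W^{1,1}(D)$ and satisfies the same upper bound. By the lemmas of Fatou and Scheff\'e, $k(\nabla v_m)\to k(\nabla v)$ in $L^1(D)$. The term with $j$ converges by dominated convergence.
\end{proof}

\end{document}
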